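\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the zone of an algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ be a $p$-dimensional algebraic variety of bounded degree in $\R^d$. Aronov, Pellegrini and Sharir \cite{APS} showed in 1993 that the zone of $\sigma$ in an arrangement of $n$ hyperplanes has complexity $O(n^{\lfloor (d+p)/2\rfloor})$ when $d-p$ is even, and $O(n^{\lfloor (d+p)/2\rfloor}\log n)$ when $d-p$ is odd. We prove that the logarithm can always be replaced by the inverse Ackermann function $\alpha(n)$, and that the resulting bound is tight in every odd codimension $d-p\geq 5$. For instance, the worst-case complexity of the zone of a twisted cubic in $\R^6$ is $\Theta(n^3\alpha(n))$.
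\end{abstract}

\section{Introduction}

Let $H$ be a set of $n$ hyperplanes in $\R^d$. Grouping the points of $\R^d$ by their position with respect to each hyperplane produces the relatively open \emph{faces} of the \emph{arrangement} $\A=\A(H)$. The faces of dimension $d$ are its \emph{cells}. The \emph{complexity} $\C(f)$ of a face $f$ counts the faces, of any dimension, of the polyhedron $\overline f$. For a set $\mathcal F$ of faces we write $\C(\mathcal F)=\sum_{f\in\mathcal F}\C(f)$. The cells met by a set $\sigma\subset\R^d$ form its \emph{zone} $\Z(\sigma,H)$. We study how large $\C(\Z(\sigma,H))$ can be when $\sigma$ is a fixed algebraic variety.

\paragraph{Planar arrangements.}

The zone of a line among $n$ lines has linear complexity. For a curve that crosses each line a bounded number of times, one has the bound $O(n\alpha(n))$, where $\alpha$ is the inverse Ackermann function (see Edelsbrunner et al.~\cite{EGPPSS} and the book \cite{SA}). This follows from the bound of Pollack et al.~\cite{PSS} for a single cell among $n$ segments, which rests on the analysis of Davenport--Schinzel sequences by Hart and Sharir \cite{HS}.

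Wiernik and Sharir \cite{WS} showed that the factor $\alpha(n)$ does occur for segments. It also occurs for zones of curves among pseudolines. For straight lines the evidence has pointed the other way. Nivasch \cite{Niv} proved that the Hart--Sharir sequences cannot all be realized in the zone of a circle, and conjectured that this zone is linear.

\paragraph{Higher dimensions.}

By the Zone Theorem \cite{ESS}, the zone of a hyperplane has complexity $O(n^{d-1})$. Aronov, Pellegrini and Sharir \cite{APS} considered an algebraic variety $\sigma$ of bounded degree and of any dimension $p<d$, and proved that
\begin{equation}\label{eq:aps}
\C(\Z(\sigma,H))=
\begin{cases}
O\left(n^{(d+p)/2}\right) & \text{if $d-p$ is even,}\\
O\left(n^{(d+p-1)/2}\log n\right) & \text{if $d-p$ is odd.}
\end{cases}
\end{equation}
These bounds are tight up to the logarithm, so the remaining problem is to determine the true factor in odd codimension. They also obtained $O(n^{d-1}\log n)$ for the boundary of a convex body, and Raz \cite{Raz} removed the logarithm for the part of that zone that lies outside the body.

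We show (in Theorem \ref{main}) that the factor $\log n$ in (\ref{eq:aps}) can be replaced by $\alpha(n)$, for all $d$ and $p$, and that it cannot be lowered any further when $d-p\geq5$. This determines the order of magnitude in all these cases. We make no claim of tightness in codimensions $1$ and $3$. The lower bound comes from a planar result of independent interest (Theorem \ref{planar}): a curve that crosses each of $n$ straight lines at most three times can have a zone of complexity $\Omega(n\alpha(n))$.

The upper bound uses the popular faces and the deletion recurrence of \cite{APS, ESS}. That recurrence loses a logarithm at a single step, which we replace by two new statements. The first bounds the complexity of cells that can be visited with few hyperplane crossings. The second says that the relevant popular faces can be visited in this way, even though $\sigma$ need not come near them.

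\section{The complexity of the zone}\label{sec:upper}

A semialgebraic set is of \emph{constant description} if it is defined by a bounded number of polynomial equations and inequalities of bounded degree. The constants of proportionality below depend only on these bounds and on $d$. Put $A_1(x)=2x$, and let $A_{i+1}(x)$ be the result of applying $A_i$ to $1$, $x$ times. We take $\alpha(n):=\min\{i\geq 1\mid A_i(i)\geq n\}$.

\begin{thm}\label{main}
Let $1\leq p<d$, with $d-p$ odd.
\begin{enumerate}[(a)]
\item If $\sigma\subset\R^d$ is a semialgebraic set of constant description and of dimension at most $p$, then for every set $H$ of $n$ hyperplanes,
\[
\C(\Z(\sigma,H))=O\left(n^{(d+p-1)/2}\alpha(n)\right).
\]
\item If $d-p\geq5$, this bound is attained, for a suitable $H$ and every large $n$, by the fixed variety $\sigma=\Gamma\times\R^{p-1}$, where $\Gamma\subset\R^{d-p+1}$ is a twisted cubic.
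\end{enumerate}
\end{thm}

This section proves (a), and Section \ref{sec:lower} proves (b).

By cylindrical decomposition (see \cite{BPR, BCR}), $\sigma$ is a disjoint union of $O(1)$ smooth manifolds of constant description, its \emph{strata}. A stratum of dimension $q\leq p$ is mapped by a coordinate projection diffeomorphically onto an open subset of $\R^q$. For $B\subseteq H$, let $\Pi_B$ be the intersection of the hyperplanes of $B$, with $\Pi_\emptyset=\R^d$.

We assume \emph{general position}: $\Pi_B$ has codimension $|B|$ when $|B|\leq d$ and is empty otherwise, and every $\Pi_B$ is transversal to every stratum. By Sard's theorem, an arbitrarily small perturbation of $H$ achieves this. Cells are open, so no cell leaves the zone, and the complexity of a cell does not decrease (see \cite{APS} and \cite[pp.~78--83]{Gru}).

We use three known facts.
\begin{enumerate}[(F1)]
\item Let $f$ be a $q$-face in an arrangement of at least $d$ hyperplanes, and fix a generic height function. Every vertex of $\overline f$ is the lowest or the highest point of some $\lceil q/2\rceil$-face of $\overline f$, because at least half of its $q$ edges point the same way (Seidel \cite{Sei}). Hence $\C(f)$ is at most $2^{q+1}$ times the number of $\lceil q/2\rceil$-faces of $\overline f$. Also, a $q$-dimensional polyhedron with at most $n$ facets has complexity $O(n^{\lfloor q/2\rfloor})$.

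\item (Guth \cite{Guth}.) Given $n$ algebraic hypersurfaces of bounded degree in $\R^q$ and $D\geq1$, there is a nonzero polynomial $P$ of degree at most $D$ such that each connected component of $\{P\neq0\}$ meets $O(n/D)$ of them.

\item (Barone and Basu \cite{BB}.) On a real variety of dimension at most $q$ defined by polynomials of bounded degree, the realizations of the sign conditions of $s\geq 1$ polynomials of degree at most $D$ have $O((sD)^q)$ connected components in total. The same then holds on a set of constant description and of dimension at most $q$: pass to its Zariski closure, and add its defining polynomials to the list. In particular, the zone of $\sigma$ has $O(n^p)$ cells.
\end{enumerate}

Write each $h\in H$ as the zero set of an affine function $g_h$, and put
\[
\dist(x,y):=\left|\{h\in H\mid \sgn g_h(x)\neq\sgn g_h(y)\}\right|,
\]
where the signs are in $\{-1,0,1\}$. This is a metric on the faces of $\A$. A \emph{$B$-face} is a face of dimension $d-|B|$ contained in $\Pi_B$. A \emph{tour} of a set of $B$-faces is a sequence of $B$-faces that includes all of them. Its \emph{length} is the sum of the distances between consecutive terms.

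A $B$-face is incident to $2^{|B|}$ cells. As in \cite{APS}, it is called \emph{popular} if all these cells belong to the zone. Thus the popular $\emptyset$-faces are the cells of the zone.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(a).}
We begin with cells that have a short tour. In the plane the argument is standard.

\begin{lem}\label{lem:dim2}
In an arrangement of $m\geq 1$ lines, a set of cells with a tour of length at most $\lambda$ has complexity $O((m+\lambda)\alpha(m+\lambda))$.
\end{lem}
\begin{proof}
Pick a generic point in each cell of the tour, and join consecutive points by segments. The resulting path crosses the lines at most $\lambda$ times. Remove a tiny piece of line around each crossing. This leaves at most $m+\lambda$ segments, rays and lines, and the given cells all lie in one cell of their arrangement. By \cite{PSS}, that cell has $O((m+\lambda)\alpha(m+\lambda))$ vertices. These include all the vertices of the given cells, each of which is shared by at most four of them.
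\end{proof}

The lemma extends to every even dimension.

\begin{prop}\label{prop:tour}
In an arrangement of at most $n$ hyperplanes in general position in $\R^{2j}$, a set of cells with a tour of length at most $\lambda$ has complexity $O\left((n+\lambda)n^{j-1}\alpha(n)\right)$.
\end{prop}
\begin{proof}
For any $\mu>0$, a tour of length $\lambda$ splits into at most $1+\lambda/\mu$ contiguous \emph{blocks} of length at most $\mu$. It therefore suffices to treat $\lambda=n$. Let $Z(n)$ be the maximum complexity in this case. For $j=1$ we use Lemma \ref{lem:dim2}, so let $j\geq2$. We may assume that there are at least $2j$ hyperplanes. It is then enough to count the pairs $(v,C)$, where $C$ is a cell of the tour and $v$ is a vertex of $C$.

Let $r$ be a large constant integer and let $n\geq r$. Split the tour into at most $r+1$ blocks of length at most $n/r$, and fix one block. Let $w_h$ be the number of times that the sign of $g_h$ changes along it, so that $\sum_h w_h\leq n/r$. Call $h$ \emph{local} if $w_h>0$ and \emph{static} otherwise. The cells of the block lie in one cell of the arrangement of the static hyperplanes. Denote the closure of that cell by $Q$.

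\smallskip
\emph{Case 1: $v$ lies on at most two local hyperplanes.} Choose $2j-2$ static hyperplanes through $v$. They define a $2$-face $F$ of $Q$ such that $\overline C\cap F$ is two-dimensional and has $v$ as a vertex.

Fix a $2$-face $F$ of $Q$, let $L_F$ be the set of local hyperplanes that meet it, and put $\lambda_F:=\sum_{h\in L_F}w_h\geq|L_F|$. In the plane of $F$, consider the lines cut out by $L_F$ and the lines that support the edges of $F$. Whenever $\overline C\cap F$ is two-dimensional, it is the closure of a cell of this line arrangement, and it determines $C$. Listing these planar cells in the order of the block gives a tour of length at most $\lambda_F$. By Lemma \ref{lem:dim2}, they have complexity $O((\C(F)+\lambda_F)\alpha(n))$.

Each face of $Q$ lies in $O(1)$ of its $2$-faces, so $\sum_F\C(F)=O(n^j)$ by (F1). The $2$-faces of $Q$ that meet a local hyperplane $h$ correspond to edges of the $(2j-1)$-dimensional polyhedron $Q\cap h$, and so there are $O(n^{j-1})$ of them. Hence $\sum_F\lambda_F=O(n^{j-1}\sum_hw_h)=O(n^j)$. Case 1 thus accounts for $O(n^j\alpha(n))$ pairs in the block.

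\smallskip
\emph{Case 2: $v$ lies on at least three local hyperplanes.} Three of them define a face of $C$ of dimension $2j-3$. By (F1), $v$ is the lowest or the highest point of a $(j-1)$-face $g$ of that face. Now $g$ lies on $j+1$ hyperplanes, of which at most $j-2$ are static. So the number of pairs $(v,C)$ is at most twice the number of pairs $(g,C)$ with this property.

Divide the static hyperplanes into $r$ groups of size at most $\lceil n/r\rceil$. For each of the $r^{j-2}$ sequences of $j-2$ groups, let $H'$ consist of these groups and of the local hyperplanes. Then $|H'|\leq 2jn/r$. The cells of the block differ from each other on local hyperplanes, so they lie in distinct cells of $\A(H')$, and these have a tour of length at most $n/r$. For each pair $(g,C)$, some $H'$ contains all the hyperplanes through $g$. The cell of $\A(H')$ containing $C$ then has a face with the same affine hull as $g$, and this cell and face determine $(g,C)$. Case 2 thus accounts for at most $2r^{j-2}Z(\lfloor2jn/r\rfloor)$ pairs in the block.

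\smallskip
Summing over the blocks, we get
\begin{equation}
Z(n)\leq c\,r^{j-1}Z(\lfloor 2jn/r\rfloor)+c\,r\,n^j\alpha(n),
\end{equation}
where $c\geq1$ does not depend on $r$. For $r\geq 2c(2j)^j$ we have $c\,r^{j-1}(2j/r)^j\leq1/2$, and induction on $n$ gives $Z(n)=O(n^j\alpha(n))$.
\end{proof}

We will apply Proposition \ref{prop:tour} inside the flats $\Pi_B$ with $|B|=p-1$, whose dimension $d-p+1$ is even. Let $\lambda(B)$ be the length of a shortest tour of the popular $B$-faces.

\begin{prop}\label{prop:pop}
We have $\sum_{|B|=p-1}\lambda(B)=O(n^p)$.
\end{prop}

Let us first deduce the upper bound from this proposition. Put $j:=(d-p+1)/2$ and $e:=p+j-1=(d+p-1)/2$. For $0\leq b\leq p-1$, let $\tau_b(n)$ be the maximum, over all sets $H$ of $n$ hyperplanes in general position, of the total complexity of the popular faces of codimension $b$. We claim that
\begin{equation}\label{eq:tau}
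\tau_b(n)=O(n^e\alpha(n)).
\end{equation}
For $b=0$ this is Theorem \ref{main}(a). For $b=p-1$, the two propositions give the bound
\[
\sum_{|B|=p-1}O\left((n+\lambda(B))n^{j-1}\alpha(n)\right)=O(n^e\alpha(n)).
\]

The other values of $b$ follow by downward induction, using the recurrence of \cite{APS, ESS}. Let $b\leq p-2$ and put $k:=\lfloor(d+b)/2\rfloor$. Since $d+p$ is odd, $k\leq e-1$. A \emph{border} is a pair $(g,f)$, where $f$ is a popular face of codimension $b$ and $g$ is a $(d-k)$-face of $\overline f$. Let $\beta(n)$ be the maximum number of borders. As $d-k=\lceil(d-b)/2\rceil$, (F1) gives $\tau_b(n)=O(\beta(n))$ for $n\geq d$.

Fix $h\in H$. When $h$ is deleted, each border $(g,f)$ with $g\not\subset h$ extends to a border $(g',f')$ of $\A(H\setminus\{h\})$. At most two borders extend to the same $(g',f')$. If two do, then $h$ cuts $g'$, and it cuts $f'$ into two popular faces. In that case $f'\cap h$ is a popular face of $\A(H)$ of codimension $b+1$, and $g'\cap h$ is one of its faces. These two faces determine $(g',f')$. Now sum over $h$. Each border is counted $n-k$ times, and each face of codimension $b+1$ lies on $b+1$ hyperplanes, so
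\[
(n-k)\beta(n)\leq n\beta(n-1)+(b+1)\tau_{b+1}(n).
\]
Dividing by $(n-k)\binom nk$ and using the induction hypothesis, we obtain for $n>d$
\[
\frac{\beta(n)}{\binom nk}\leq\frac{\beta(n-1)}{\binom{n-1}k}+O\left(n^{e-k-1}\alpha(n)\right).
\]
Since $e-k-1\geq0$, summation yields $\beta(n)=O(n^e\alpha(n))$, which proves (\ref{eq:tau}).

\medskip
It remains to prove Proposition \ref{prop:pop}. From now on $B$ always denotes a set of $p-1$ hyperplanes. Let $T_B$ consist of the $B$-faces that meet $\sigma$, together with one arbitrary $B$-face (so that $T_B\neq\emptyset$). The set $\sigma\cap\Pi_B$ is a union of $O(1)$ points and arcs, and each hyperplane outside $B$ meets it in $O(1)$ points. We can follow the arcs one by one, paying at most $n$ for each jump between them. Therefore
\begin{equation}\label{eq:TB}
T_B\text{ has a tour of length }O(n).
\end{equation}
By transversality, every point of $\sigma\cap\Pi_B$ is at distance at most $1$ from $T_B$.

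For $p=1$, the zone is contained in $T_\emptyset$ and we are done. For $p\geq2$, a popular $B$-face may be far from $T_B$, because the cells around it may be visited by different sheets of $\sigma$. The next lemma shows that this happens in few places.

\begin{lem}\label{lem:pack}
Let $p\geq2$. There is a constant $\kappa\geq2$ with the following property. Let $2\leq t\leq n$, and let $\N$ be a set of popular faces of codimension $p-1$. Suppose that, for every $B$, each $B$-face in $\N$ is at distance greater than $\kappa t$ from $T_B$ and from every other $B$-face in $\N$. Then $|\N|=O(n^p/t^2)$.
\end{lem}

The proof is a dimension count. It uses a local version of the filtration by degree that Varchenko and Gelfand \cite{VG} introduced for functions on the cells of an arrangement. Let $X\subset\R^d$ be a smooth semialgebraic manifold that is transversal to $\Pi_A$ for all $A\subseteq H$. Consider the real functions on $X\setminus\bigcup H$ that agree, near each point of $X$, with some polynomial of degree at most $k$ in the variables $\sgn g_h$, $h\in H$. They form a vector space $V_k(X,H)$, and we put $V_{-1}(X,H)=0$. We write $b_0$ for the number of connected components.

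\begin{clm}\label{clm:dim}
We have $\dim V_k(X,H)\leq\sum_{A\subseteq H,\ |A|\leq k}b_0(X\cap\Pi_A)$.
\end{clm}
\begin{proof}
We use induction on $|H|$, and may assume that $k\geq0$. If $H=\emptyset$, the functions are locally constant on $X$, and the dimension is $b_0(X)$.

Otherwise fix $h\in H$, and put $X':=X\cap h$ and $H':=H\setminus\{h\}$. For $\varphi\in V_k(X,H)$ and $y\in X'\setminus\bigcup H'$, let $J\varphi(y)$ be the value of $\varphi$ next to $y$ on the positive side of $h$, minus its value on the negative side. Near any point of $X'$ we can write $\varphi=\varphi_0+(\sgn g_h)\varphi_1$, where $\varphi_0$ and $\varphi_1$ are polynomials in the other signs, of degrees at most $k$ and $k-1$. There $J\varphi=2\varphi_1$, so $J$ is a linear map into $V_{k-1}(X',H')$.

Suppose that $J\varphi=0$. By transversality, each sign pattern of $H'$ that occurs on $X$ arbitrarily near a point of $X'$ also occurs on $X'$ arbitrarily near that point. Hence $\varphi=\varphi_0$ near that point, and $\varphi$ extends across $X'$ to a member of $V_k(X,H')$. It follows that
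\[
\dim V_k(X,H)\leq\dim V_k(X,H')+\dim V_{k-1}(X',H').
\]
By induction, the two terms are bounded by the sums over the sets $A$ that omit $h$ and that contain $h$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pack}]
We cut $\sigma$ into patches of diameter $O(t)$, gather the faces of $\N$ into clusters of diameter $O(t)$, and apply Claim \ref{clm:dim} to each cluster.

\smallskip
\emph{Patches.} Put $D:=\lceil n/t\rceil$. Let $M$ be a stratum of dimension $q\geq1$, and let $\pi$ be its projection into $\R^q$. Each set $\pi(M\cap h)$ is of constant description and has dimension less than $q$, so it lies in a hypersurface of bounded degree. We may take these $n$ hypersurfaces to be distinct, by adding a generic hyperplane of $\R^q$ to each. Let $P$ be the polynomial that (F2) provides for them. The \emph{patches} of $M$ are the connected components of $\{x\in M\mid P(\pi(x))\neq0\}$. Each zero-dimensional stratum is also a patch.

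The union of the patches is dense in $\sigma$, so every cell of the zone meets a patch. Each patch meets at most $c_1t$ hyperplanes, for some constant $c_1$. Being connected, it has diameter at most $c_1t$ with respect to $\dist$. Give a patch $X$ the weight
\[
w(X):=\sum_{A\subseteq H,\ |A|\leq p-2}b_0(X\cap\Pi_A).
\]
The set $M\cap\Pi_A$ has dimension at most $p-|A|$. Applying (F3) to this set and the polynomial $P\circ\pi$, and summing over $M$ and $A$, we get
\begin{equation}\label{eq:weight}
\sum_Xw(X)=O\Big(\sum_{i=0}^{p-2}n^iD^{p-i}\Big)=O(n^{p-2}D^2)=O(n^p/t^2).
\end{equation}

\smallskip
\emph{Clusters.} Form $R\subseteq H$ by choosing each hyperplane independently with probability $1/t$. For a cell $\Delta$ of $\A(R)$, let $o(\Delta)$ be the point of $\overline\Delta$ of smallest Euclidean norm. Call a $B$-face $f\in\N$ \emph{good} if $B\cap R=\emptyset$ and the cell $\Delta$ of $\A(R)$ that contains $f$ satisfies $\dist(f,o(\Delta))\leq2dt$.

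Each $f$ is good with probability at least $2^{-p}$. To see this, we use the sampling argument of Clarkson \cite{Cla} and of G\"artner and Welzl \cite{GW}. Condition on the event $B\cap R=\emptyset$, which has probability at least $2^{-(p-1)}$. For $G\subseteq H\setminus B$, let $o_G$ be the point of smallest norm in the closed cell of $\A(G)$ that contains $f$. Let $E_h$ be the event that $h\in H\setminus B$ strictly separates $o_{R\setminus\{h\}}$ from $f$. It is independent of the event $h\in R$. If both events occur, then $o_R\in h$, and this can hold for at most $d$ hyperplanes. Hence $\sum_h\Pr[E_h]\leq dt$. A hyperplane $h$ strictly separates $o_R$ from $f$ exactly when $E_h$ occurs and $h\notin R$, so the expected number of these hyperplanes is at most $d(t-1)$. With probability at least $1/2$, their number is at most $2d(t-1)$. The only other contributions to $\dist(f,o_R)$ come from the at most $2d$ hyperplanes that contain $f$ or $o_R$, so $f$ is then good.

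\smallskip
\emph{Counting.} Set $\kappa:=c_1+5d+1$. Fix a cell $\Delta$ of $\A(R)$, and let $\N_\Delta$ be the set of good faces in $\Delta$. Let $\mathcal X_\Delta$ be the set of patches that meet a cell of $\A(H)$ incident to a face of $\N_\Delta$. These cells lie in $\Delta$, so every patch in $\mathcal X_\Delta$ meets $\Delta$.

Any two faces of $\N_\Delta$ are at distance at most $4dt$. By the hypothesis on $\N$, they therefore have different sets $B$. Every point of a patch $X\in\mathcal X_\Delta$ is at distance at most $c_1t+d+4dt\leq\kappa t-1$ from every face of $\N_\Delta$. Hence, if $f\in\N_\Delta$ is a $B$-face, then $X\cap\Pi_B=\emptyset$, since otherwise $\dist(f,T_B)\leq\kappa t$. Near each point of $X$, at least one factor of
\[
\chi_B:=\prod_{h\in B}\sgn g_h
\]
is thus constant. So the restriction of $\chi_B$ to $X$ belongs to $V_{p-2}(X,H)$.

On the other hand, the $|\N_\Delta|$ functions $\chi_B$ obtained in this way are linearly independent on the union of the patches of $\mathcal X_\Delta$. Indeed, let $f\in\N_\Delta$ be a $B$-face. As $f$ is popular, we can pick a point of this union in each of the $2^{p-1}$ cells incident to $f$. These points realize all sign patterns on $B$, and their signs agree outside $B$. The sum of $\chi_B\chi_{B'}$ over them equals $2^{p-1}$ if $B'=B$. If $B'\neq B$, the sum is $0$, because reversing the sign of a hyperplane of $B\setminus B'$ pairs off its terms. Claim \ref{clm:dim} now gives
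\[
|\N_\Delta|\leq\sum_{X\in\mathcal X_\Delta}\dim V_{p-2}(X,H)\leq\sum_{X\in\mathcal X_\Delta}w(X).
\]

A patch that meets $i$ hyperplanes of $R$ meets at most $2^i$ cells of $\A(R)$, and the expectation of $2^i$ is at most $(1+1/t)^{c_1t}\leq\exp(c_1)$. Summing over $\Delta$ and taking expectations, we find that $2^{-p}|\N|\leq\exp(c_1)\sum_Xw(X)$. The lemma follows from (\ref{eq:weight}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pop}]
We may assume that $p\geq2$ and $n\geq 2$. Let $\N_0$ be the set of all popular faces of codimension $p-1$. We first check that $|\N_0|=O(n^p)$. Let $f$ be a popular $B$-face, and let $v$ be the point of smallest norm in $\overline f$. By the optimality conditions, $v=\sum_{h\ni v}\mu_h\nabla g_h$, where $\mu_hg_h\geq0$ on $f$. Charge $f$ to a cell $C$ incident to it on which $\mu_hg_h\geq0$ for all $h\in B$. Then $C$ is in the zone, and the same conditions show that $v$ is the point of smallest norm in $\overline C$. So $C$ determines $v$, and $B$ is a subset of the at most $d$ hyperplanes through $v$. Each of the $O(n^p)$ cells of the zone is therefore charged at most $2^d$ times.

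For $1\leq i\leq I:=\lfloor\log_2n\rfloor$, let $\N_i$ be an inclusion-maximal set that satisfies the hypothesis of Lemma \ref{lem:pack} with $t=2^i$. Then $|\N_i|=O(n^p/4^i)$, and $\N_I$ is empty because $\kappa2^I>n$. By maximality, every $B$-face in $\N_{i-1}$ is within distance $\kappa2^i$ of a $B$-face in $\N_i\cup T_B$. Join it to such a face by an edge. For each $B$, these edges and the tour in (\ref{eq:TB}) form a connected graph that contains all the popular $B$-faces. The total length of these graphs is
\[
\binom n{p-1}\cdot O(n)+\sum_{i=1}^I\kappa2^i|\N_{i-1}|=O(n^p).
\]
Traversing each edge twice gives the required tours.
\end{proof}

This finishes the proof of Theorem \ref{main}(a).~$\square$

\section{The lower bound}\label{sec:lower}

Theorem \ref{main}(b) will be derived from the following planar statement.

\begin{thm}\label{planar}
For every large $n$, there is an arrangement of at most $2n$ lines with distinct cells $C_1,\ldots,C_N$ that have $\Omega(n\alpha(n))$ edges in total, such that the sequence $C_1,\ldots,C_N$ changes sides at most three times with respect to each line.
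\end{thm}

We adapt Shor's version of the Wiernik--Sharir construction (see \cite{Mat, SA, WS}). That construction produces segments. Our task is to control the entire lines that support them.

Let $L$ be a finite set of lines with positive slopes. A finite nonempty set of points is \emph{high} for a line if it lies strictly above the line, and \emph{low} if it lies on or below it. It is a \emph{station} if it is high or low for each line of $L$. We use two kinds of stations. An \emph{$m$-fan} is a single point that lies on exactly $m$ lines. A \emph{chain} is a station in which each point lies on exactly one line, and different points lie on different lines. A sequence of stations is \emph{rising} for a line if no high station precedes a low one.

Fix an integer $K\geq4$. Define $F_0(m):=1$ for $m\geq0$, and for $k,m\geq1$,
\[
F_k(0):=K,\qquad F_k(m):=f\cdot F_{k-1}(f),\quad\text{where }f=F_k(m-1).
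\]

\begin{lem}\label{lem:system}
For all integers $k,m\geq0$ and every $\Lambda\geq2$, there are a set $L$ of lines with positive slopes and a sequence of stations, consisting of $F_k(m)$ $m$-fans and some chains, with the following properties.
\begin{enumerate}[(i)]
\item The points can be listed, station by station, so that both of their coordinates strictly increase.
\item Each line contains exactly one fan and meets exactly $k$ chains. Each chain has at least $K$ points.
\item For each line, the stations before its fan form a rising sequence, and so do the stations from its fan onward.
\item The slopes of any two lines through the same fan differ by a factor of at least $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on $m$. For $k=0$, take one point with $m$ suitable lines through it. For $k\geq1$ and $m=0$, take $K$ points on the diagonal and no lines.

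Let $k,m\geq1$. Take a system with parameters $(k,m-1,\Lambda)$, and call it the \emph{inner} system. It has $f=F_k(m-1)\geq K$ fans. After scaling and translating, the abscissas of all its points lie in $[0,1]$. Let $x_1<\cdots<x_f$ be those of the fans, and put $\gamma:=\min_i(x_{i+1}-x_i)$.

Next take an \emph{outer} system with parameters $(k-1,f,\Lambda')$, where $\Lambda':=2+2/\gamma$. Apply to it the shear $(x,y)\mapsto(x,y+Mx)$, where $\gamma M$ exceeds all its slopes. The shear preserves (i)--(iii). We will replace each outer fan by a gadget.

\smallskip
\emph{The gadget.} Fix an outer fan $q$. Its lines have slopes $s_i=M+a_i$, for $1\leq i\leq f$, where $0<a_i<\gamma M\leq M$ and $a_{i+1}\geq\Lambda'a_i$. Consider the lines $\ell_i$ given by $x=x_i+y/s_i$. The lines $\ell_i$ and $\ell_{i+1}$ meet at height
\[
y_i=\frac{(x_{i+1}-x_i)s_is_{i+1}}{a_{i+1}-a_i}>0,
\]
and $\ell_i$ is to the right of $\ell_{i+1}$ precisely above this height. These heights decrease, since
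\[
\frac{y_{i+1}}{y_i}\leq\frac1\gamma\cdot\frac{s_{i+2}}{s_i}\cdot\frac{a_{i+1}-a_i}{a_{i+2}-a_{i+1}}\leq\frac2{\gamma(\Lambda'-1)}<1.
\]
Put $y_0:=\infty$ and $y_f:=0$. At the heights in $(y_i,y_{i-1})$, the line $\ell_i$ is strictly to the right of all the others. Pick a point $w_i\in\ell_i$ at such a height. It lies strictly below the other $f-1$ lines, and both coordinates increase along $w_f,\ldots,w_1$. Since $y_{f-1}/s_f\geq\gamma M/a_f>1$, we can choose $w_f$ with abscissa greater than $1$.

Now flatten the inner system by the map $(x,y)\mapsto(x,\eta y)$. Translate $\ell_i$, together with $w_i$, vertically so that it passes through the $i$-th inner fan. For sufficiently small $\eta>0$, the following hold.
\begin{itemize}
\item The inner stations before the $i$-th fan lie strictly above $\ell_i$, and those after it lie strictly below $\ell_i$.
\item Each $w_i$ lies strictly below the lines $\ell_{i'}$ with $i'\neq i$, and strictly above all the inner lines. Both of its coordinates exceed those of all the inner points.
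\item Each $s_i$ is at least $\Lambda$ times every inner slope.
\item A line through $q$ parallel to an inner line passes strictly above all the earlier outer stations, and strictly below all the later ones. (By (i), the horizontal line through $q$ does so.)
\end{itemize}
The gadget consists of the inner lines, the lines $\ell_1,\ldots,\ell_f$, and the inner stations followed by the new chain $W:=\{w_f,\ldots,w_1\}$.

\smallskip
\emph{The assembly.} For each outer fan $q$, scale its gadget by a small factor $\varepsilon$ and translate the origin to $q$. Replace the outer lines through $q$ by the parallel lines $\ell_i$ of the gadget, which we still call outer lines. In the sequence of stations, replace $q$ by the stations of the gadget. Each outer line contains just one outer fan, so it moves only once, by $O(\varepsilon)$. Move the points of the outer chains vertically with their lines. If $\varepsilon$ is small enough, all the strict relations described above, and all those in the outer system, persist. In particular, an outer line not through $q$ has the whole gadget of $q$ strictly on the side that contained $q$. An inner line passes strictly above all the stations before its gadget, and strictly below all those after it.

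The result has $f\cdot F_{k-1}(f)=F_k(m)$ fans, each on $m-1$ inner lines and one outer line. Properties (i) and (iv) hold by construction. An inner line meets $k$ chains in its own gadget. An outer line meets its $k-1$ old chains and one chain $W$, which has $f\geq K$ points. Every line contains exactly one fan, so (ii) holds.

It remains to check (iii). For an inner line, low stations were added at the very beginning of its sequence, and high stations at the very end. For an outer line, high stations were added just before its fan and low stations just after it, and every other old fan was replaced by stations on the same side. These changes preserve (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
We first show that
\begin{equation}\label{eq:ack}
F_k(m)\leq A_{k+2}(2m+K).
\end{equation}
This is clear if $k=0$ or $m=0$. For $i\geq2$ we have $A_i(x)\geq2^x$ and $A_i(x+1)\geq2A_i(x)$. Let $k,m\geq1$ and put $a:=A_{k+2}(2m-2+K)$. By induction, $a\geq F_k(m-1)\geq K\geq4$, and
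\[
F_k(m)\leq a\,A_{k+1}(3a)\leq A_{k+1}(4a)\leq A_{k+1}(A_{k+1}(a))=A_{k+2}(2m+K).
\]

Given a large $n$, put $K:=\alpha(n)-3\geq4$, and apply Lemma \ref{lem:system} with $k=K$ and $m=1$. By (\ref{eq:ack}), the system has $n_0=F_K(1)\leq A_{K+2}(K+2)<n$ lines. Place $\lfloor n/n_0\rfloor$ very flat and very small copies of it at the points $(1,1),(2,2),\ldots$, and concatenate their sequences of stations. The lines of a copy pass above the stations of the earlier copies and below those of the later ones, so (i)--(iii) still hold. We now have $n'$ lines, where $n/2\leq n'\leq n$. By (ii), the chains $S_1,\ldots,S_N$ have $Kn'$ points in total, and $N\leq n'$.

By (i), we can separate every two consecutive chains by a vertical line. Add these $N-1$ lines. When the points of $S_i$ are moved slightly downward, they all enter the same cell $C_i$, because $S_i$ is a station. This cell has an edge on each of the $|S_i|$ lines that meet $S_i$, and the vertical lines make the cells distinct. So the cells have at least $Kn/2$ edges in total. By (iii), their sequence changes sides at most three times for each original line. It does so once for each vertical line.
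\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(b).}
Suppose first that $p=1$, so that $d=2j$ with $j\geq3$. Use coordinates $(x,y,u_1,v_1,\ldots,u_{j-1},v_{j-1})$, and let $\Gamma$ be the twisted cubic
\[
\Gamma(t):=(0,0,1,t,t^2,t^3,1,\ldots,1),\qquad t\in\R.
\]

Take the lines and the cells $C_1,\ldots,C_N$ of Theorem \ref{planar}, and write each line $\ell$ as $g_\ell(x,y)=0$. The sign of $g_\ell$ changes at most three times along the cells. Hence there is a polynomial $c_0+c_1t+c_2t^2+c_3t^3$ whose sign at $t=i$ is that of $g_\ell$ on $C_i$, for all $i$. Lift $\ell$ to the hyperplane $h_\ell$ with equation
\[
g_\ell(x,y)+(c_0-g_\ell(0,0))u_1+c_1v_1+c_2u_2+c_3v_2=0.
\]
The left-hand side restricts to $g_\ell$ on the $xy$-plane, and to the chosen polynomial on $\Gamma$. Thus $\Gamma(i)$ and $C_i\times\{0\}$ lie on the same side of every $h_\ell$.

Next we multiply by polygons, a standard device in such constructions (cf.~\cite{AMS, APS}). For $0<\varepsilon<1$, the $n$ halfplanes $u/s+sv\geq2\varepsilon$, for $s=1,\ldots,n$, are bounded by tangents to the hyperbola $uv=\varepsilon^2$. Their intersection $P_\varepsilon$ is an unbounded polygon whose interior contains all the points with $u,v\geq1$. It has $n-1$ vertices, which tend to the origin as $\varepsilon\to0$. For each of the $j-1$ coordinate pairs $(u_l,v_l)$, add the $n$ hyperplanes $u_l/s+sv_l=2\varepsilon$.

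The points $\Gamma(1),\ldots,\Gamma(N)$ lie in distinct cells $C_1^*,\ldots,C_N^*$ of the resulting arrangement of $O(n)$ hyperplanes. Choose vertices $z_1,\ldots,z_{j-1}$ of $P_\varepsilon$, and consider the plane on which $(u_l,v_l)=z_l$ for all $l$. The hyperplanes $h_\ell$ cut it in slight translates of the original lines. For small $\varepsilon$, this plane therefore contains a $2$-face of $C_i^*$ with at least as many edges as $C_i$. The $(n-1)^{j-1}$ planes are disjoint, so the zone of $\Gamma$ has complexity $\Omega(n^j\alpha(n))$.

For general $p$, put $2j:=d-p+1\geq6$, and take the product of $\Gamma$ and of all these hyperplanes with $\R^{p-1}$. Add $n$ parallel hyperplanes orthogonal to each of the $p-1$ new axes. Each cell of the zone of $\Gamma$ gives $(n+1)^{p-1}$ cells of the zone of $\Gamma\times\R^{p-1}$, none of smaller complexity. The total is
\[
\Omega\left(n^{j+p-1}\alpha(n)\right)=\Omega\left(n^{(d+p-1)/2}\alpha(n)\right).
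\]
We used $O(n)$ hyperplanes. Scaling $n$ by a constant, and adding distant hyperplanes if needed, gives the theorem.~$\square$

\begin{rem}
The lifting prescribes three sign changes for each line, independently of its position in the plane, and this is where the extra dimensions are used. In $\R^4$ a lifted line has only two free coefficients, so the construction does not apply in codimension $3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMS} B. Aronov, J. Matou\v sek and M. Sharir, On the sum of squares of cell complexities in hyperplane arrangements, \emph{J. Combin. Theory Ser. A} 65 (1994), 311--321.

\bibitem{APS} B. Aronov, M. Pellegrini and M. Sharir, On the zone of a surface in a hyperplane arrangement, \emph{Discrete Comput. Geom.} 9 (1993), 177--186.

\bibitem{BB} S. Barone and S. Basu, Refined bounds on the number of connected components of sign conditions on a variety, \emph{Discrete Comput. Geom.} 47 (2012), 577--597.

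\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Cla} K. L. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, \emph{J. ACM} 42 (1995), 488--499.

\bibitem{EGPPSS} H. Edelsbrunner, L. Guibas, J. Pach, R. Pollack, R. Seidel and M. Sharir, Arrangements of curves in the plane: topology, combinatorics, and algorithms, \emph{Theoret. Comput. Sci.} 92 (1992), 319--336.

\bibitem{ESS} H. Edelsbrunner, R. Seidel and M. Sharir, On the zone theorem for hyperplane arrangements, \emph{SIAM J. Comput.} 22 (1993), 418--429.

\bibitem{GW} B. G\"artner and E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, \emph{Discrete Comput. Geom.} 25 (2001), 569--590.

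\bibitem{Gru} B. Gr\"unbaum, \emph{Convex Polytopes}, Interscience, 1967.

\bibitem{Guth} L. Guth, Polynomial partitioning for a set of varieties, \emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015), 459--469.

\bibitem{HS} S. Hart and M. Sharir, Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes, \emph{Combinatorica} 6 (1986), 151--177.

\bibitem{Mat} J. Matou\v sek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Niv} G. Nivasch, On the zone of a circle in an arrangement of lines, arXiv:1503.03462.

\bibitem{PSS} R. Pollack, M. Sharir and S. Sifrony, Separating two simple polygons by a sequence of translations, \emph{Discrete Comput. Geom.} 3 (1988), 123--136.

\bibitem{Raz} O. E. Raz, On the zone of the boundary of a convex body, arXiv:1306.2104.

\bibitem{Sei} R. Seidel, The upper bound theorem for polytopes: an easy proof of its asymptotic version, \emph{Comput. Geom.} 5 (1995), 115--116.

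\bibitem{SA} M. Sharir and P. K. Agarwal, \emph{Davenport--Schinzel Sequences and Their Geometric Applications}, Cambridge University Press, 1995.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, Heaviside functions of a configuration of hyperplanes, \emph{Funct. Anal. Appl.} 21 (1987), 255--270.

\bibitem{WS} A. Wiernik and M. Sharir, Planar realizations of nonlinear Davenport--Schinzel sequences by segments, \emph{Discrete Comput. Geom.} 3 (1988), 15--47.

\end{thebibliography}

\end{document}
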